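\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Prb{\mathbb{P}}
\newcommand\Ball{\mathbb{B}}
\newcommand\cS{{\mathcal S}}
\newcommand\cV{{\mathcal V}}
\newcommand\cA{{\mathcal A}}
\newcommand\eps{\varepsilon}
\newcommand\ee{{\rm e}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Mutual Percolation on Lattices of Large Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mutual percolation is the standard model of cascading failure in interdependent networks. One takes
several independent bond percolations on the same graph, and looks for a large set of vertices which
induces a connected subgraph in each of them. For two Erd\H os--R\'enyi graphs, such a set appears at
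mean degree $2.4554\ldots$. We find the limit of the critical mean degree on $\Z^d$, both as the
dimension tends to infinity and as the range of the edges tends to infinity. It is strictly larger than
the Erd\H os--R\'enyi value, for every number of layers greater than one. For two layers it is
$2.6237\ldots$, and at this point the limiting percolation probability jumps from $0$ to about $0.72$.
\end{abstract}

\section{Introduction}

A node of an interdependent network works only while it is supplied through each of several layers of
links, and supplies pass only through working nodes. Buldyrev et al.~\cite{BPPSH} proposed this as a
model of cascading blackouts. They found that, when the layers are two Erd\H os--R\'enyi graphs, a giant
working set appears abruptly at mean degree $2.4554\ldots$. Rigorous treatments are due to
Molloy~\cite{Mol} and to Jerrum and Makai~\cite{JM}.

On lattices, the model is known mainly through simulation. The transition appears to be continuous in low
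dimensions~\cite{SGP}, while in dimension five Grassberger~\cite{Gra} found a jump like that for
Erd\H os--R\'enyi graphs. For networks in the plane, Danziger et al.~\cite{DSBH} report a threshold which
approaches the Erd\H os--R\'enyi value as the links get longer. Vaknin, Danziger and Havlin~\cite{VDH}
observed that, a little above this value, a large enough hole can still destroy the network. Lower bounds
for a one-dimensional long-range model are proved in~\cite{SBBA}. With a single layer, the critical mean
degree tends to its Erd\H os--R\'enyi value $1$ as the dimension~\cite{Kes} or the range~\cite{Pen93}
grows. As far as we know, neither limit has been determined for two or more layers.

Here we determine both. They coincide, and they are given by an equal-area rule, not by the
Erd\H os--R\'enyi formula. Between the two values the mean-field equation has a stable positive solution,
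but on the infinite lattice every node fails.

\section{Model}

Let $G$ be the graph on $\Z^d$ in which $x$ and $z$ are adjacent when $x-z\in N$, and put $D=|N|$. We
consider two families.
\begin{itemize}
\item[(H)] {\em High dimension}: $N=\{\pm e_1,\ldots,\pm e_d\}$ and $d\to\infty$.
\item[(L)] {\em Long range}: $d\ge2$ is fixed, $N=\{x\in\Z^d:0<\|x\|_\infty\le L\}$ and $L\to\infty$.
\end{itemize}
Statements about large $D$ apply to both. We write $\dist$ for distance in $G$, $|\cdot|$ for the Euclidean
norm, $\Ball(a,t)$ for the set of $x\in\Z^d$ with $|x-a|\le t$, and $Pv(x)=D^{-1}\sum_{e\in N}v(x+e)$.

Fix $m\ge2$. The {\em layers} $\omega_1,\ldots,\omega_m$ are independent bond percolations on $G$ with
parameter $p$. A set $S$ of vertices is {\em mutually connected} if each induced subgraph $\omega_i[S]$ is
connected. It is {\em viable} if every component of every $\omega_i[S]$ is infinite. A union of viable sets
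is viable, so there is a largest viable set $\cS$. This is the set which survives when we repeatedly delete
the finite components of each layer in turn.

We begin by replacing the edges with independent variables at the vertices. The idea of comparing two
models through a common exploration goes back to McDiarmid~\cite{McD}, and for a single layer the passage
to thresholds is due to Kempe, Kleinberg and Tardos~\cite{KKT}. Let the {\em thresholds} $K^i_x$, for
$x\in\Z^d$ and $i\le m$, be independent, with $\Prb(K^i_x>k)=(1-p)^k$ for $k=0,1,\ldots$. Put
$K_x=\max_iK^i_x$.

Let $\Lambda$ be finite and $R\subset\Lambda$. Define $\Gamma_i(R)$ to be the set of vertices of $R$ joined
to $\Lambda^c$ by a path in $\omega_i[R\cup\Lambda^c]$. Define $\Gamma_i'(R)$ to be the smallest $J\subset R$
which contains every $x\in R$ having at least $K^i_x$ neighbours in $J\cup\Lambda^c$. These maps are monotone
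and send $R$ to a subset of $R$. Applying $\Gamma_1,\ldots,\Gamma_m$ cyclically to $\Lambda$ therefore leads
to the largest set $\cS_\Lambda$ fixed by all of them. Define $T_\Lambda$ in the same way from the $\Gamma_i'$.

In either model, a set fixed by all the maps for $\Lambda'\supset\Lambda$ meets $\Lambda$ in a set fixed by
all the maps for $\Lambda$. So $\cS_\Lambda\cup\Lambda^c$ and $T_\Lambda\cup\Lambda^c$ decrease as
$\Lambda\uparrow\Z^d$. The first limit contains every viable set and is viable by local finiteness, so it is
$\cS$. Call the second limit $T$. Every $x\in T$ has at least $K_x$ neighbours in $T$.

\begin{theorem}\label{t:law}
The random sets $\cS$ and $T$ have the same distribution.
\end{theorem}
\begin{proof}
Fix $\Lambda$, a layer $i$, and deterministic sets $R_1\subset\cdots\subset R_k\subset\Lambda$. Start with
$J=\emptyset$ and run $k$ stages. In stage $j$, as long as there is an untried pair $(x,z)$ of neighbours
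with $x\in R_j\setminus J$ and $z\in J\cup\Lambda^c$, try the first such pair in some fixed order, and add
$x$ to $J$ if the trial succeeds. In the first model, success means that $xz\in\omega_i$. In the second, it
means that this is the $K^i_x$-th trial with first entry $x$. No edge is tried twice, and the geometric
distribution is memoryless, so in both models each trial succeeds with conditional probability $p$. Stage
$j$ ends with $J=\Gamma_i(R_j)$ or $J=\Gamma'_i(R_j)$ respectively. Hence $(\Gamma_i(R_j))_{j\le k}$ and
$(\Gamma'_i(R_j))_{j\le k}$ have the same distribution.

Now consider the event that the cyclic iteration passes through a prescribed decreasing sequence of sets.
It is an intersection of $m$ independent events, the $i$-th of which prescribes $\Gamma_i$ (or $\Gamma_i'$)
on a deterministic nested family. So it has the same probability in both models. Thus $\cS_\Lambda$ and
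$T_\Lambda$ have the same distribution, and we let $\Lambda\uparrow\Z^d$.
\end{proof}

\section{Percolation}

Let $\theta(p)$ be the probability that the origin lies in an infinite mutually connected set, and let
$\tilde\theta(p)=\Prb(0\in\cS)$. Both are non-decreasing, and $\theta\le\tilde\theta$. Put
$p_c=\inf\{p:\theta(p)>0\}$. We take $p=c/D$, so that $c$ is the mean degree in each layer, and write
\[
f(u)=1-\ee^{-cu},\qquad F(u)=f(u)^m\qquad(0\le u\le\infty).
\]
Let $\rho=\rho(c)$ be the largest solution of $\rho=F(\rho)$. This is the branching process approximation
to $\tilde\theta$, in which a vertex has a Poisson number of children in each layer and survives if it has
a surviving child in every layer. Define
\[
c_0=\min_{y>0}\frac{y}{(1-\ee^{-y})^m},\qquad
c_*=\min_{y>0}\frac{y^2}{2\int_0^y(1-\ee^{-t})^m\,dt}.
\]
Then $\rho(c)>0$ if and only if $c\ge c_0$. The logarithmic derivative of $y/(1-\ee^{-y})^m$ has the sign of
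$(\ee^y-1)/y-m$, so this function strictly decreases and then strictly increases. It follows that $\rho$ is
continuous for $c>c_0$, and that for such $c$ the set $\{u:F(u)>u\}$ is an interval with right endpoint
$\rho$. Also $(1-\ee^{-t})^m<t/c_0$ for all but one $t>0$, so that $c_*>c_0$. For $m=2$ we have
$c_0\approx2.4554$, $c_*\approx2.6237$ and $\rho(c_*)\approx0.721$.

\begin{theorem}\label{t:main}
Let $m\ge2$, and let $D\to\infty$ in either of the families {\rm(H)} and {\rm(L)}.
\begin{itemize}
\item[(i)] If $c<c_*$, then $\theta(c/D)=\tilde\theta(c/D)=0$ for all large $D$.
\item[(ii)] If $c>c_*$, then $\theta(c/D)$ and $\tilde\theta(c/D)$ both tend to $\rho(c)$.
\end{itemize}
In particular, $Dp_c\to c_*$.
\end{theorem}

In this section we prove the statements about $\tilde\theta$, working with $T$. Section~\ref{s:conn}
transfers them to $\theta$. We first construct a profile on a finite box which bounds the local density of
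survivors, and show that the translates at which the bound is unreliable can be avoided. Above $c_*$, the
remaining translates sustain one another. Below $c_*$, we show that if the survivors exceed one translate of
the profile, then they exceed a nearby one. This lets us move the translate into a hole where there are no
survivors, which is a contradiction.

\subsection{Mean-field profiles (\cite{KRU},~\cite{YJNP})}

Equal-area thresholds are familiar from spatially coupled codes, where the phenomenon is called threshold
saturation~\cite{KRU} and is proved using a potential function and translates of a profile~\cite{YJNP}.
Walzer~\cite{Wal} applied it to peeling in random hypergraphs, and Kasai~\cite{Kas} treats bounded seeds in
several dimensions. In those problems the seed is built into the system. We have no such seed, and we must
allow for the arbitrarily large atypical regions which occur in an infinite lattice of fixed degree.

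The potential we use is
\[
\Psi(v)=\frac{v^2}{2}-\int_0^vF^{-1}(s)\,ds\qquad(0\le v\le1).
\]
It is continuous, $\Psi'(v)$ has the sign of $F(v)-v$, and at a fixed point $v$ of $F$ we have
$\Psi(v)=\int_0^v(F(u)-u)\,du$. This integral is negative for all $v>0$ if $c<c_*$. If $c>c_*$, it is
positive for some $v$, and hence for $v=\rho$. So $\Psi$ has a unique maximizer $v_*$, which is $0$ when
$c<c_*$ and $\rho$ when $c>c_*$.

By an {\em $n$-box} we mean a cube in $\Z^d$ of side $n$ in case (H), or of side $nL$ in case (L). Given
$\eps>0$, there is an $n$, independent of $D$, such that at most $\eps D|B|$ edges leave an $n$-box $B$.

\begin{lemma}\label{l:profile}
Let $c\ne c_*$ and $\delta>0$. There are $\eps\in(0,\frac12)$ and $n$, independent of $D$, an $n$-box
$B\ni0$, and a function $y:\Z^d\to[0,\infty]$, as follows.
\begin{itemize}
\item[(a)] If $c<c_*$, then $y=\infty$ off $B$, $y(0)\le\delta$, and $PF(y+\eps)=y-2\eps$ on $B$.
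\item[(b)] If $c>c_*$, then $y=0$ off a set $B'$ with $0\in B'\subset B$, and $F(y(0))\ge\rho-\delta$.
On $B'$ we have $\eps\le y\le1$ and $PF(y)\ge y+2\eps$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $\eps$ small and $B$ as above. Put $(b,\eta)=(1,3\eps)$ in case (a) and $(b,\eta)=(0,-3\eps)$ in case
(b). Among functions $v:\Z^d\to[0,1]$ equal to $b$ off $B$, choose one maximizing
\[
\sum_{x\in B}\bigl(\Psi(v(x))+\eta v(x)\bigr)-\frac1{2D}\sum_{xz\in E(G)}(v(x)-v(z))^2 .
\]
The derivative with respect to $v(x)$ is $Pv(x)+\eta-F^{-1}(v(x))$, so $v=F(\max\{Pv+\eta,0\})$ on $B$.
Comparison with the function equal to $v_*$ on $B$ shows that $\Psi(v(x))\ge\Psi(v_*)-7\eps$ for some
$x\in B$. Translate so that $x=0$. By taking $\eps$ small we make $v(0)$ as close to $v_*$ as we please,
uniformly in $D$.

In case (a), put $y=Pv+2\eps$ on $B$ and $y=\infty$ elsewhere, so that $F(y+\eps)=v$ everywhere. In case
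(b), let $B'=\{v>0\}$, on which $Pv>3\eps$. Put $y=Pv-2\eps$ on $B'$ and $y=0$ elsewhere, so that $F(y)\ge v$
everywhere. The assertions follow.
\end{proof}

Next we compare the thresholds with their averages. A {\em test} is an array $(t^i_e)_{e\in N,\,i\le m}$ with
entries in $[0,\infty]$. Given a {\em tolerance} $\beta>0$, the test {\em fails} at $x$ if
\[
\Bigl|\,\#\{e\in N:K^i_{x+e}\le Dt^i_e\text{ for all }i\}-\sum_{e\in N}\prod_{i\le m}f(t^i_e)\Bigr|>\beta D.
\]
Since $\Prb(K^i_x\le Dt)\to f(t)$ uniformly in $t$, Hoeffding's inequality bounds the probability of failure
by $2\ee^{-\beta^2D/2}$ for large $D$.

Suppose that at most $M$ deterministic tests are assigned to each point $w$ of an $n$-box $B\ni0$. Call a
pair $(x,w)\in\Z^d\times B$ {\em faulty} if one of the tests assigned to $w$ fails at $x$. In high dimensions
a box is too large to be free of faults, so we ask for less. Call $a\in\Z^d$ {\em good} if, for all
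$w,w'\in B$, and with $x=a+w$, each of the two lists
\[
(x+e,w')\quad(e\in N),\qquad\qquad(x+e,w+e)\quad(e\in N,\ w+e\in B)
\]
contains at most $D^{3/4}$ faulty pairs. Otherwise call $a$ {\em bad}.

\begin{definition}
A set $Q\subset\Z^d$, defined from the thresholds by a translation invariant rule, is {\em sparse} with
integer radius $r\ge\log_2D$ if the event $\{a\in Q\}$ depends only on the thresholds within graph distance
$r$ of $a$, and has probability at most $\exp(-rD^{1/5})$.
\end{definition}

\begin{lemma}\label{l:bad}
For fixed $c,n,M,\beta$ and large $D$, the set of bad points is sparse.
\end{lemma}
\begin{proof}
In case (L), the box has $O(D)$ points and bounded graph diameter. Take $r=\lceil\log_2D\rceil$, and use a
union bound over the polynomially many tests involved.

In case (H), take $r=nd+2$ and $k=\lceil D^{3/4}\rceil$. If $a$ is bad, then $k$ tests fail at $k$ distinct
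vertices, and there are at most $2|B|^22^DM^k=\ee^{O(D)}$ ways to choose these tests and vertices. Two
vertices have at most two common neighbours. Discard from each of the $k$ counts the terms, at most $2k$ of
them, coming from neighbours shared with another of the $k$ vertices. The remaining counts are independent,
and each differs from its mean by at least $\beta D/2$. So $a$ is bad with probability at most
$\ee^{O(D)}(2\ee^{-\beta^2D/2})^k\le\exp(-D^{3/2})$, which suffices since $r=O(D)$.
\end{proof}

\subsection{Lipschitz surfaces (\cite{DDGHS},~\cite{GH})}

Dirr et al.~\cite{DDGHS} showed that a Lipschitz surface can be drawn so as to miss a random set of low
density. Gravner and Holroyd~\cite{GH} used such surfaces to carry bootstrap percolation past obstacles. We
need a version of their construction which is uniform in the dimension and in the direction of the surface.

Let $Q$ be sparse with radius $r$, and fix an integer $A\ge2$. A {\em witness} for $x$ of {\em size} $s=rk$
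is a sequence of $k\ge1$ points $q_1,\ldots,q_k\in Q$, at pairwise graph distances greater than $2r$, with
\[
\dist(x,q_1)+\dist(q_1,q_2)+\cdots+\dist(q_{k-1},q_k)\le As.
\]
Let $Z_A(Q)$ be the set of points having a witness. It contains $Q$, and every point within graph distance
$r$ of $Z_A(Q)$ lies in $Z_{A+1}(Q)$. A possible witness of size $s$ is specified by a lazy walk of length
$As$ from $x$ and a set of times, so there are at most $D^{2As}$ of them. Each lies in $Q$ with probability
at most $\exp(-sD^{1/5})$. Hence, for large $D$ and all $s\ge1$,
\begin{equation}\label{e:witness}
\Prb(x\text{ has a witness of size at least }s)\le D^{-s}.
\end{equation}

Call $x$ {\em light} if $K_x\le D^{1/4}$. Vertices are light independently and, because $m\ge2$, with
probability at most $c^2D^{-3/2}$.

\begin{lemma}\label{l:peierls}
Fix $c$ and $A$, and let $D$ be large. Let $Q$ and $Q'$ be sparse, and let $X$ be the union of $Z_A(Q)$,
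$Z_A(Q')$ and the set of light vertices. For every $t$, the probability that $X$ contains a path from $0$ to
graph distance $t$ is at most $2^{-t}$.
\end{lemma}
\begin{proof}
Given such a path, choose a witness for each of its vertices that is not light. Examine the chosen
witnesses in $Q$ in decreasing order of size, and keep each one which is at distance more than $2r$ from all
those already kept. If the witness for $x$ is rejected because of a kept witness of size $s$ for $z$, then
$\dist(x,z)\le2As+2r\le3As$. Treat $Q'$ in the same way. The path is now covered by {\em pieces}: a graph ball
of radius $3As$ about $z$ for each kept witness of size $s$ for $z$, and the light vertices of the path, to
which we give size $0$.

Take a shortest sequence of pieces leading from $0$ to the end of the path, with consecutive pieces at
distance at most $1$. These pieces are distinct. If their sizes are $s_1,\ldots,s_j$, then
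$t\le\sum_i(1+6As_i)$, and their centres can be chosen in at most $\prod_i(D+1)^{1+6As_i}$ ways. Once the
centres and witnesses are specified, three events must occur, concerning the light vertices, $Q$ and $Q'$.
Each is an intersection of independent events. We bound the probability that all three occur by the
geometric mean of their probabilities with weights $\frac34,\frac18,\frac18$. The probability in the lemma is
then at most $2^{-t}\sum_{j\ge1}\lambda^j$, where
\[
\lambda=(2D+2)(c^2D^{-3/2})^{3/4}+2\sum_{s\ge1}(2D+2)^{1+6As}D^{2As}\exp(-sD^{1/5}/8).
\]
For large $D$ we have $\lambda\le\frac12$.
\end{proof}

\begin{lemma}\label{l:wall}
Let $0<\kappa\le1$, $A\ge18/\kappa$ and $a\notin Z_A(Q)$. For each linear $\alpha:\R^d\to\R$ with
$|\alpha|\le1$ on $N$, there is a function $\psi:\Z^d\to\R$ such that $\psi(a)=0$, $|\psi|>4$ on $Q$, and
\[
|\psi(x+e)-\psi(x)-\alpha(e)|\le\kappa\qquad(x\in\Z^d,\ e\in N).
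\]
\end{lemma}
\begin{proof}
We may take $a=0$. Let $Q_0$ be a maximal subset of $Q$ with pairwise distances greater than $2r$, and put
$W=9r$. A {\em chain} is a sequence of distinct points $q_1,\ldots,q_k\in Q_0$ with
\[
\alpha(q_1)<W,\qquad\alpha(q_{j+1})<\alpha(q_j)+2W-\kappa\dist(q_j,q_{j+1})\quad(j<k).
\]
Let $Q_1$ be the set of points lying on chains. Each is the last point of a chain. Define
\[
g(x)=\max\Bigl\{0,\ \sup_{q\in Q_1}\bigl(\alpha(q)+W-\kappa\dist(x,q)\bigr)\Bigr\}.
\]
No chain, read backwards, is a witness for $0$. Summing its inequalities therefore gives
$\alpha(q_k)+W-\kappa\dist(0,q_k)<2Wk-\kappa Ark\le0$. So $g(0)=0$, and $g$ is finite and changes by at most
$\kappa$ along an edge.

Put $\psi=\alpha-g$. Then $\psi\le-W$ on $Q_1$. A point of $Q_0\setminus Q_1$ can neither start nor extend a
chain, which says that $\psi\ge W$ there. Every point of $Q$ is within distance $2r$ of $Q_0$, and $\psi$
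changes by at most $2$ along an edge, so $|\psi|\ge5r$ on $Q$.
\end{proof}

\subsection{Projection and survival (\cite{HM},~\cite{Pen96},~\cite{SH})}

In high-dimensional continuum percolation, a branching approximation is extended to infinite distances by
projecting to the plane and building an oriented structure there~\cite{HM,Pen96,SH}. A single oriented path
is not enough for us, since each vertex needs support in every layer. We use one coordinate $\nu$ of the
projection for the orientation, and the other coordinate $\alpha$ to remain in a slab of good points.

\begin{proposition}\label{p:super}
If $c>c_*$, then $\tilde\theta(c/D)\to\rho(c)$.
\end{proposition}
\begin{proof}
For the upper bound, fix $k$ and $\beta$, and let $u_0=1$ and $u_{j+1}=F(u_j)+\beta$. With probability
$1-o(1)$, none of the constant tests $u_0,\ldots,u_{k-1}$ fails within graph distance $k$ of $0$. By
induction, $P1_T\le u_j$ within distance $k-j$ of $0$. Hence $\Prb(0\in T)\le F(u_k)+o(1)$. Letting
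$\beta\to0$ and then $k\to\infty$ gives $\limsup\tilde\theta(c/D)\le\rho$.

For the lower bound, take $\alpha(x)=\sum_j(-1)^jx_j$ and $\nu(x)=\sum_jx_j$ in case (H), and
$\alpha(x)=x_1/L$ and $\nu(x)=x_2$ in case (L). For large $D$, each of the sets
\[
E_\pm=\{e\in N:\nu(e)>0,\ \pm\alpha(e)\ge\tfrac12\}
\]
has at least $D/10$ elements. Fix $\delta>0$ and apply Lemma~\ref{l:profile}(b). Put $\lambda=F(\eps)/20$,
choose an integer $k$ with $3/k\le2\eps\lambda$, and use tolerance $1/k$. Assign the following tests to each
$w\in B'$.
\begin{itemize}
\item[(1)] For each sign: $t^l_e=y(w)$ if $e\in E_\pm$, and $t^l_e=0$ otherwise, for every layer $l$.
\item[(2)] For each $i\le m$ and $0\le j<k$: $t^i_e=(j/k)y(w+e)$, and $t^l_e=y(w+e)$ for $l\ne i$.
\end{itemize}
Let $Q$ be the set of bad points, and suppose that $0\notin Z_{36}(Q)$. Take $\psi$ from
Lemma~\ref{l:wall} with $\kappa=\frac12$, and let $\cA=\{a:|\psi(a)|\le4\}$. Every $a\in\cA$ is good, and
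satisfies $a+E_+\subset\cA$ if $\psi(a)\le0$ and $a+E_-\subset\cA$ otherwise. Define
\[
S_a=\{a+w:w\in B',\ (a+w,w)\text{ is not faulty},\ K_{a+w}\le Dy(w)\},\qquad S=\bigcup_{a\in\cA}S_a .
\]

We claim that $S\subset T$. Fix a finite $\Lambda$ and a layer $i$, and put
$J=\Gamma'_i(S\cap\Lambda)\cup\Lambda^c$. It is enough to show that $S_a\subset J$ for all $a\in\cA$. Only
finitely many $S_a$ meet $\Lambda$, so if this is false we may take a counterexample with $\nu(a)$ maximal.
Then, for one of the two signs, $S_{a+e}\subset J$ for all $e\in E_\pm$.

Let $S_a^j$ consist of those $x=a+w\in S_a$ with $K^i_x\le D(j/k)y(w)$, so that $S_a^0=\emptyset$ and
$S_a^k=S_a$. Suppose that $S^j_a\subset J$, and let $x=a+w\in S_a^{j+1}$. If $j/k<\lambda$, we use test (1)
and the goodness of $a$. The proportion of $e\in N$ with $e\in E_\pm$ and $x+e\in S_{a+e}$ is at least
\[
2\lambda-\frac1k-D^{-1/4}\ge\frac{j+1}k .
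\]
If $j/k\ge\lambda$, we use test (2) instead. Since $f$ is concave and $f(0)=0$, the proportion of neighbours
of $x$ in $S_a^j$ is at least
\[
\frac jk\,PF(y)(w)-\frac1k-D^{-1/4}\ge\frac jk\,y(w)+2\eps\lambda-\frac2k\ge\frac{j+1}k\,y(w).
\]
Either way $x$ has at least $K^i_x$ neighbours in $J$, so $x\in J$. By induction $S_a\subset J$, which proves
the claim.

Thus $0\in T$ whenever $0\notin Z_{36}(Q)$, the pair $(0,0)$ is not faulty, and $K_0\le Dy(0)$. By
Lemma~\ref{l:bad} and \eqref{e:witness}, this has probability at least $\rho-\delta-o(1)$.
\end{proof}

\subsection{Sliding the profile}

We turn to part (i) of Theorem~\ref{t:main}. Fix $0<c'<c<c_*$. We will show that $\tilde\theta(c'/D)=0$ for
large $D$.

The gap between $c'$ and $c$ provides independent holes. Let $K^i_x$ and $\bar K^i_x$ be thresholds with
parameters $c/D$ and $c'/D$. Choose $\xi>0$, depending on $D$, such that
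$(1-\xi)\Prb(K^1_0\le k)\ge\Prb(\bar K^1_0\le k)$ for $1\le k\le D$. {\em Mark} each vertex with probability
$\xi$, independently of the other vertices and of the $K^i_x$. By monotone coupling, we can arrange that
$\max_i\bar K^i_x\le D$ only if $x$ is unmarked and $K_x\le\max_i\bar K^i_x$.

Call a set $S$ of unmarked vertices {\em stable} if its local density $u=P1_S$ satisfies $K_x\le Du(x)$ for
all $x\in S$. The set $T$ built from the $\bar K^i_x$ is stable. By Theorem~\ref{t:law}, it suffices to show
that almost surely no stable set contains an infinite path of $G$.

Apply Lemma~\ref{l:profile}(a) with $\delta=1/(12(1+c)^2)$. Assign to $w\in B$ the single test
$t^i_e=y(w+e)+\eps$, with tolerance $\eps$, and let $Q$ be the set of bad points. Given a stable set $S$, we
record the translates of the profile which it exceeds:
\[
U=\{a\in\Z^d:u(a+w)>y(w)\text{ for some }w\in B\text{ with }(a+w,w)\text{ not faulty}\}.
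\]

\begin{lemma}\label{l:slide}
If $a\in U\setminus Q$, there is a set $E\subset N$ with $|E|\ge\eps^2D$ such that, for each $e'\in E$, we
have $a+e-e'\in U$ for all but at most $D^{3/4}$ of the $e\in E$.
\end{lemma}
\begin{proof}
Take $w$ as in the definition of $U$, and put $x=a+w$. Since $(x,w)$ is not faulty, at most $D(y(w)-\eps)$
vectors $e\in N$ satisfy $K_{x+e}\le D(y(w+e)+\eps)$. But $x$ has more than $Dy(w)$ neighbours in $S$. By
stability, at least $\eps D$ vectors $e$ therefore satisfy
\[
u(x+e)>y(w+e)+\eps.
\]
For these, $w+e\in B$ and $0\le y(w+e)<1-\eps$. So they include a set $E$ of size at least $\eps^2D$ on which
$y(w+e)$ varies by at most $\eps$. For $e,e'\in E$ we get $u(x+e)>y(w+e')$. This shows that $a+e-e'\in U$,
unless $(x+e,w+e')$ is faulty. As $a$ is good, there are at most $D^{3/4}$ such $e$ for each $e'$.
\end{proof}

We have no control over $E$. Nevertheless, we can always decrease one coordinate of a suitable projection to
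the plane while moving the other in the direction of our choice.

\begin{lemma}\label{l:steer}
There is a $\sigma\in(0,1]$ such that the following holds for large $D$. For each linear $\nu:\R^d\to\R$
which is injective on $N$, there is a linear $\alpha$ with $|\alpha|\le1$ on $N$ and with this property.
Given $E\subset N$ with $|E|\ge\eps^2D$, and a sign, there is an $e'\in E$ for which more than $D^{3/4}$ of
the $e\in E$ satisfy $\nu(e-e')<0$ and $\pm\alpha(e-e')\ge\sigma$.
\end{lemma}
\begin{proof}
Let $k$ be a large integer. We will divide $N$ into at most $2k+1$ {\em columns}, which are consecutive
intervals in the order given by $\nu$, and into the {\em rows} $\{j/k\le\alpha<(j+1)/k\}$, $|j|\le k$. We
arrange that, for large $D$, a row and a column meet in a {\em cell} of at most $CD/k^2$ points, where $C$
does not depend on $k$, $D$ or $\nu$.

In case (H), use $k$ columns of size at most $\lceil D/k\rceil$. The vectors of $N$ with $\nu>0$ form a basis.
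List them in order, and give $\alpha$ the values $0,\frac1k,\ldots,\frac{k-1}k$ cyclically along the list.
Then $C=2$ will do. In case (L), rescale so that $\nu(x)=\mathbf n\cdot x/(L\sqrt d)$ for a unit vector
$\mathbf n$. Put $\alpha(x)=\mathbf n'\cdot x/(L\sqrt d)$, where $\mathbf n'$ is a unit vector orthogonal to
$\mathbf n$, and use the columns $\{i/k\le\nu<(i+1)/k\}$. A cell lies in a rectangular box with two sides of
length $L\sqrt d/k$ and the others of length $2L\sqrt d$, which gives the bound with $C=C(d)$.

Call a cell {\em full} if it contains more than $D^{3/4}$ points of $E$. For large $D$ there are at least
$\eps^2k^2/(2C)$ full cells. Choose $k$ so that this exceeds $2(4k+1)$. The grid of cells has at most $4k+1$
diagonals of each slope $\pm1$. So, for each slope, some diagonal contains three full cells, two of which
are at least two rows apart. Take $e'$ in the later of these two cells and $e$ in the earlier. The two slopes
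give the two signs, with $\sigma=1/k$.
\end{proof}

Put $A=\lceil36/\sigma\rceil$, $Z=Z_A(Q)$ and $\cV=\{e-e':e,e'\in N,\ e\ne e'\}$.

\begin{lemma}\label{l:path}
Let $a\in U\setminus Z$, and let $\nu$ be linear and non-zero at every vector of $\cV$. There is an infinite
sequence $a=a_0,a_1,\ldots$ in $U$, with increments in $\cV$, along which $\nu$ strictly decreases.
\end{lemma}
\begin{proof}
Take $\alpha$ from Lemma~\ref{l:steer}, and then $\psi$ from Lemma~\ref{l:wall} with $\kappa=\sigma/2$.
Suppose that $a_j\in U$ and $|\psi(a_j)|\le4$, so that $a_j\notin Q$. Lemmas~\ref{l:slide} and~\ref{l:steer}
give a $v\in\cV$ with $a_{j+1}=a_j+v\in U$ and $\nu(v)<0$. We may require $\alpha(v)\ge\sigma$ if
$\psi(a_j)\le0$, and $\alpha(v)\le-\sigma$ otherwise. The increment of $\psi$ then lies in $[0,4]$ or
$[-4,0]$ respectively, so $|\psi(a_{j+1})|\le4$.
\end{proof}

\subsection{Induction on the dimension (\cite{BBMS},~\cite{Sch})}

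We would like to use Lemma~\ref{l:path} to walk towards a large marked ball. The difficulty is that the
available steps may be orthogonal, or nearly so, to the direction of the ball. Schonmann~\cite{Sch} overcame
the corresponding difficulty in bootstrap percolation by finding further seeds inside the faces of a growing
droplet, and his induction was extended to general update rules in~\cite{BBMS}. The version below works in
the presence of the obstacles $Z$.

From now on $G$ is fixed, with $D$ large, and constants may depend on it. Call a subspace $Y\subset\R^d$
{\em admissible} if it is spanned by a subset of $\cV$. There are finitely many, and they include $\{0\}$ and
$\R^d$. A linear function $\nu$ is {\em adapted} to $Y$ if, for $v\in\cV$, we have $\nu(v)=0$ exactly when
$v\in Y$. A {\em $\nu$-descent} is a finite, possibly empty, sum of vectors $v\in\cV$ with $\nu(v)\le0$.

\begin{lemma}\label{l:induction}
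For each admissible $Y$ there are variables $R_Y(a)$, $a\in\Z^d$, defined from $Z$ and the marks by a
translation invariant rule, with the following properties.
\begin{itemize}
\item[(a)] The event $\{R_Y(a)\le t\}$ depends only on $Z$ and the marks in $\Ball(a,t)$, and is increasing in
the set of marks.
\item[(b)] $\Prb(R_Y(a)>t)\le\exp(-t^\gamma)$ for some $\gamma>0$ and all large $t$.
\item[(c)] Let $S$ be stable, $a\in U\setminus Z$ and $R_Y(a)<\infty$, and let $\nu$ be adapted to $Y$. Then
there is an $a'\in U\setminus Z$ such that $a'-a$ is a $\nu$-descent, $a'-a\notin Y$, and $|a'-a|\le R_Y(a)$.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on $\dim Y$. For $Y=\{0\}$, let $R_Y(a)$ be the least integer $t$ such that every sequence
$a=a_0,\ldots,a_j$ with increments in $\cV$ and with $a_1,\ldots,a_{j-1}\in Z$ ends in $\Ball(a,t)$. Stopping
a sequence when it first leaves the ball gives (a). Inserting a common neighbour between consecutive terms
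turns $a_1,\ldots,a_{j-1}$ into a walk of $G$ in $Z_{A+1}(Q)$, so Lemma~\ref{l:peierls} gives (b). For (c),
take the sequence in Lemma~\ref{l:path}. Its terms are distinct and $R_Y(a)<\infty$, so some $a_j$ with
$j\ge1$ is outside $Z$. Let $a'$ be the first of these.

Now let $Y\ne\{0\}$, and let $R'(a)$ be the maximum of $R_{Y'}(a)$ over admissible $Y'\subsetneq Y$. Put
$\zeta=1/(6d)$, and let $t_0$ be a large constant with $B+N\subset\Ball(0,t_0)$. Call $z\in\Z^d$ a {\em source
up to $t$} if every vertex of $\Ball(z,2t_0)$ is marked and
\begin{equation}\label{e:source}
R'(b)\le|b-z|^\zeta\qquad\text{whenever }t_0<|b-z|\le t.
\end{equation}
Let $R_Y(a)$ be the least integer $t\ge8t_0$ such that $(a+Y)\cap\Ball(a,t/4)$ contains a source up to $t/4$.
Property (a) follows from the same property of $R'$.

We prove (b). If $t_0$ is large, then by the induction hypothesis \eqref{e:source} holds with $t=\infty$ with
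probability at least $\frac12$. This event is increasing in the marks, which are independent of $Z$. So $z$ is
a source up to $\infty$ with some probability $p_0>0$. For large $t$, choose $\lfloor t^{1/4}\rfloor$ points
$z_j\in(a+Y)\cap\Ball(a,t/4)$ at mutual Euclidean distances at least $t^{2/3}$. Whether $z_j$ is a source up to
$t^{1/2}$ depends only on $Z$ and the marks in $\Ball(z_j,2t^{1/2})$. Replace $Z$ by the set of points having a
witness of size at most $t^{1/2}$. By \eqref{e:witness}, this alters $Z\cap\Ball(a,t)$ with probability
$O(t^dD^{-\sqrt t})$. After the replacement the events for the $z_j$ are independent, and each has probability
at least $p_0/2$. So, apart from an event of probability
\[
(1-p_0/2)^{\lfloor t^{1/4}\rfloor}+O(t^dD^{-\sqrt t})+O(t^d)\,\Prb(R'(0)>t^{\zeta/2}),
\]
some $z_j$ is a source up to $t^{1/2}$, and $R'\le t^{\zeta/2}$ throughout $\Ball(a,t)$. This $z_j$ is then a
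source up to $t/4$, and (b) follows.

To prove (c), let $t=R_Y(a)$, and let $z$ be the corresponding source. Among the points
$b\in(U\setminus Z)\cap(a+Y)$ for which $b-a$ is a $\nu$-descent, choose one nearest to $z$. Put
$\ell=|b-z|$, so that $\ell\le|a-z|\le t/4$. If $\ell\le t_0$, then all of $b+B+N$ is marked, so $u=0$ on $b+B$
and $b\notin U$. Hence $\ell>t_0$. Let $\mathbf n=(b-z)/\ell$, a unit vector in $Y$.

For $1\le j\le d+1$, let $Y_j$ be the span of those $v\in\cV\cap Y$ with $|\mathbf n\cdot v|<\ell^{-3\zeta j}$.
Since $\cV$ is finite, the orthogonal projection of $\mathbf n$ onto $Y_j$ has length at most
$C\ell^{-3\zeta j}$, where $C$ depends only on $\cV$. In particular $Y_1\ne Y$ if $t_0$ is large. The $Y_j$
decrease, so $Y_j=Y_{j+1}$ for some $j\le d$. Call this subspace $Y'$, put
$\tau=\ell^{-3\zeta j}\ge\ell^{-1/2}$, and let $\hat{\mathbf n}$ be the component of $\mathbf n$ orthogonal to
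$Y'$. For large $t_0$ we have
\[
|\mathbf n-\hat{\mathbf n}|\le C\tau\ell^{-3\zeta},\qquad
|\hat{\mathbf n}\cdot v|\ge\tau/2\quad\text{for }v\in(\cV\cap Y)\setminus Y'.
\]

Let $\nu'(x)=\nu(x)+\eta\,\hat{\mathbf n}\cdot x$, where $\eta>0$ is so small that $\nu'$ and $\nu$ have the
same signs on $\cV\setminus Y$. Then $\nu'$ is adapted to $Y'$, and every $v\in\cV$ with $\nu'(v)\le0$ has
$\nu(v)\le0$. By the induction hypothesis and \eqref{e:source}, there is an $a'=b+h\in U\setminus Z$ such that
$h$ is a $\nu'$-descent, $h\notin Y'$ and $|h|\le\ell^\zeta$. So $a'-a$ is a $\nu$-descent and $|a'-a|\le t$.

It remains to show that $h\notin Y$. If $h\in Y$, then $\nu(h)=0$, so every summand $v$ of $h$ lies in $Y$ and
has $\hat{\mathbf n}\cdot v\le0$. Some summand is outside $Y'$, so $\hat{\mathbf n}\cdot h\le-\tau/2$ and
$\mathbf n\cdot h\le-\tau/2+C\tau\ell^{-2\zeta}\le-\tau/4$. For large $t_0$ this gives
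\[
|a'-z|^2=\ell^2+2\ell\,\mathbf n\cdot h+|h|^2\le\ell^2-\tfrac12\ell^{1/2}+\ell^{2\zeta}<\ell^2,
\]
contrary to the choice of $b$.
\end{proof}

Apply the lemma with $Y=\R^d$ and $\nu=0$. The conclusion of (c) is then impossible, while by (b) every
$R_Y(a)$ is almost surely finite. So almost surely $U\subset Z$ for every stable set. Taking $w=0$ in the
definition of $U$, we find that
\begin{equation}\label{e:low}
u(x)\le\delta\qquad\text{unless $x\in Z$ or $(x,0)$ is faulty.}
\end{equation}

The last step is to pass from low density to finite components. Let $\delta_j=2^{-j}\delta$, and let
$j_0\le\log_2D$ be the first index with $\delta_{j_0}\le D^{-3/4}$. Let $Q'$ be the set of $x$ such that either
$(x,0)$ is faulty or, for some $j<j_0$, more than $D\delta_{j+1}$ neighbours $z$ of $x$ have $K_z\le D\delta_j$.
The number of such neighbours is binomial, with mean at most $D(c\delta_j)^2\le D\delta_{j+1}/6$. By the
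Chernoff bound it exceeds $D\delta_{j+1}$ with probability at most $2^{-D\delta_{j+1}}\le2^{-D^{1/4}/2}$.
Hence $Q'$ is sparse, with radius $\lceil\log_2D\rceil$.

Suppose that $x$ is at graph distance more than $j_0$ from $Z\cup Q'$. By \eqref{e:low}, stability and
induction on $j$, we have $u\le\delta_j$ within distance $j_0-j$ of $x$. In particular $u(x)\le D^{-3/4}$, so
if $x\in S$ then $x$ is light. Every stable set is therefore contained in the union of $Z_{A+1}(Q)$,
$Z_{A+1}(Q')$ and the light vertices. By Lemma~\ref{l:peierls}, this union almost surely contains no infinite
path. Thus $\tilde\theta(c'/D)=0$, and part (i) of Theorem~\ref{t:main} is proved.

\section{Connectedness of the surviving set}\label{s:conn}

A viable set could have many components in each layer. To finish part (ii) we join them up, using the
following extension of the Burton--Keane theorem~\cite{BK}, due to Gandolfi, Keane and Newman~\cite{GKN}.

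\begin{theorem}\label{t:gkn}
Let $H$ be a translation invariant random subgraph of $G$. Suppose that each edge of $G$ belongs to $H$ with
positive conditional probability given the states of all other edges. Then $H$ almost surely has at most one
infinite component.\qed
\end{theorem}

\begin{proposition}\label{p:conn}
If $p<p'$, then $\tilde\theta(p)\le\theta(p')$.
\end{proposition}
\begin{proof}
Realize the layers with parameter $p'$ as $\omega_i\cup\omega_i'$, where all $2m$ percolations are independent
and the $\omega_i$ have parameter $p$. Let $\cS$ be the largest viable set for the $\omega_i$, let
$\omega'=\bigcap_i\omega'_i$, and let $\cS^+$ be the union of the components of $\omega'$ which meet $\cS$. The
graph $H_i=\omega_i[\cS]\cup\omega'$ satisfies the hypothesis of Theorem~\ref{t:gkn}, since $\omega'$ is a
percolation of positive density independent of $\omega_i[\cS]$. No edge of $H_i$ leaves $\cS^+$, and every
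vertex of $\cS^+$ lies in an infinite component of $H_i$. So, when $\cS$ is non-empty, $\cS^+$ is the vertex set
of the unique infinite component of each $H_i$. It is therefore an infinite mutually connected set at
parameter $p'$, and it contains $\cS$.
\end{proof}

For $c_*<c'<c$ we now have $\tilde\theta(c'/D)\le\theta(c/D)\le\tilde\theta(c/D)$. Proposition~\ref{p:super} and
the continuity of $\rho$ give $\theta(c/D)\to\rho(c)$, which is the remaining assertion of
Theorem~\ref{t:main}.

\section{Concluding Remarks}

On lattices of large degree, the branching approximation gives the right density of survivors above $c_*$, but
the wrong threshold. The same discrepancy occurs on large tori. A mutually connected set containing $0$ and
having more than $|\Lambda|$ vertices forces $0\in\cS_\Lambda$, for any finite $\Lambda\ni0$. So, for $c<c_*$ and
fixed large $D$, the proportion of the torus in its largest mutually connected set tends to zero in probability
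as the side length grows.

Our argument relies on extremely rare holes, and so does not conflict with simulations on boxes of moderate
size. We have not estimated the size at which these holes begin to matter. Nor have we shown that $\theta$ is
discontinuous on any one lattice: the jump in Theorem~\ref{t:main} is a jump of the limit as $D\to\infty$.

\end{document}
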